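\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Chernoff's continuity correction in every dimension]{Chernoff's continuity correction for optimal stopping in every dimension}
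\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Optimal stopping, free boundary, continuity correction, Bermudan options, higher regularity.}
\subjclass[2020]{60G40, 35R35, 91G20.}

\begin{abstract}
We compare the free boundary of an optimal stopping problem in $\R^n$ with the boundaries of its discrete time approximations of step $h$. Near regular points, we show that they differ by a normal shift which is an explicit multiple of $\sqrt h$. This continuity correction goes back to Chernoff and was known for $n=1$. For random walks, on a lattice or not, the constant is determined by the ladder height in the normal direction. For a diffusion which can only be stopped on a grid of dates it equals $-\zeta(1/2)/\sqrt{2\pi}$, and the error is $O(h)$ in every $C^m$ norm.

In particular, near regular points Bermudan exercise boundaries converge smoothly to the American one.
\end{abstract}

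\maketitle

\section{Introduction}

Consider the optimal stopping problem
\begin{equation}\label{problem}
V(x,t)=\sup_{t\le\tau\le T}\E_{x,t}\,g(X_\tau,\tau),\qquad (x,t)\in\R^n\times[0,T],
\end{equation}
where $X$ is the diffusion generated by
\begin{equation}\label{operator}
L=\frac12\sum_{i,j=1}^n a_{ij}(x,t)\partial_{ij}+\sum_{i=1}^n b_i(x,t)\partial_i .
\end{equation}
The coefficients are bounded together with all their derivatives, and $a=[a_{ij}]$ is symmetric and uniformly positive definite. We assume throughout that
\begin{equation}\label{payoff}
g\text{ is bounded and Lipschitz in }\R^n\times[0,T],\qquad D^2_xg\ge -C_0I .
\end{equation}
It is optimal to stop when leaving $\Omega=\{V>g\}$, and $\partial\Omega$ is the free boundary of a parabolic obstacle problem.

In applications time is often discrete. Either one may stop only at the dates
\[
\T_h=\{T-kh;\ k\in\N_0\}\cap[0,T],
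\]
as for Bermudan options and sequential tests, or $X$ is replaced by a random walk in order to compute $V$. The question is where the discrete stopping boundary lies.

For a sequential testing problem in one dimension, Chernoff \cite{Ch65} found that the boundary moves into $\Omega$ by $\beta\sqrt h+o(\sqrt h)$, where
\[
\beta=-\frac{\zeta(1/2)}{\sqrt{2\pi}}=0.5826\ldots
\]
For Bernoulli steps the constant is $1/2$, by Chernoff and Petkau \cite{CP76}, and Hogan \cite{Ho86} expressed it for general steps through the ladder height of the walk. Lai, Yao and AitSahlia \cite{LYA07} proved the correction for general payoffs of a one-dimensional Brownian motion, and Dupuis and Wang \cite{DW05} for perpetual problems for one-dimensional diffusions. Further terms have been computed formally for Bermudan options \cite{Ho07}, and rigorously for the Chow--Robbins game; see \cite{Ve26} and the references therein.

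For $n\ge2$, the analogous shift is known when the boundary is \emph{prescribed}: Gobet and Menozzi \cite{GM10} extended to this setting the barrier correction of \cite{BGK97}. Price differences for some perpetual options on several assets are studied in \cite{He05}. For the \emph{free} boundary, an error bound for the values gives an upper bound for the displacement, as in \cite{BC83}, but it identifies no constant and controls no derivatives. To our knowledge, the continuity correction for the free boundary was open in all dimensions $n\ge2$.

We prove it here, both for random walks and for Bermudan problems, near the following points.

\begin{definition}\label{regular}
A point $(x_0,t_0)\in\partial\Omega$ with $0<t_0<T$ is \emph{regular} if in a neighbourhood of it $g$ is $C^\infty$, the function $f:=-(\partial_t+L)g$ is positive, and, after a rotation in $x$,
\[
\Omega=\{x_n>F(x',t)\}\qquad\text{with } F\in C^\infty .
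\]
\end{definition}

This is the usual behaviour of the free boundary where the stopping set is thick; see \cite{Ca77,CPS04}, and \cite{KN77,Ku22} for the passage from $C^1$ to $C^\infty$. Nothing will be assumed on the shape of the discrete stopping regions.

Let $\Omega_t$ be the time slices of $\Omega$. We denote by $d(x,t)$ the signed distance from $x$ to $\partial\Omega_t$ in the Riemannian metric $a^{-1}(\cdot,t)$, taken positive in $\Omega$. Near a regular point $d$ is smooth and $a\nabla d\cdot\nabla d=1$.

We start with random walks. Let $X$ be a standard Brownian motion, and let $\xi$ be a random vector with
\begin{equation}\label{steps}
\E\,\xi_i=0,\qquad \E\,\xi_i\xi_j=\delta_{ij},\qquad \E\,\xi_i\xi_j\xi_k=0,\qquad \E|\xi|^4<\infty .
\end{equation}
The discrete value function is defined on $\R^n\times\T_h$ by $V_h(\cdot,T)=g(\cdot,T)$ and
\[
V_h(x,t)=\max\big\{g(x,t),\ \E\,V_h(x+\sqrt h\,\xi,t+h)\big\}.
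\]
For a unit vector $e$, let $H_e$ be the first strictly positive value of the random walk started at $0$ with steps distributed as $e\cdot\xi$, and set
\[
\kappa(e)=\frac{\E H_e^2}{2\,\E H_e}.
\]

\begin{theorem}\label{thmWalk}
Let $L=\frac12\Delta$ and assume \eqref{payoff} and \eqref{steps}. Let $(x_0,t_0)$ be a regular point, and let $\nu$ be the outer unit normal to $\Omega_{t_0}$ at $x_0$.

Then for every $\delta>0$ there is a neighbourhood of $(x_0,t_0)$ in which, for all small $h$ and $t\in\T_h$,
\[
\begin{cases}
V_h(x,t)>g(x,t)&\text{if } d(x,t)\ge(\kappa(\nu)+\delta)\sqrt h,\\
V_h(x,t)=g(x,t)&\text{if } d(x,t)\le(\kappa(\nu)-\delta)\sqrt h.
\end{cases}
\]
\end{theorem}

The walk may live on a lattice, and there is no arithmetic condition on $\nu$. The correction does depend on the direction: if $\xi$ is uniform on $\{-1,1\}^2$, then $\kappa=1/2$ along the axes and $\kappa=1/\sqrt2$ along the diagonals.

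Our second result concerns the Bermudan value $V^B_h$, defined by restricting the supremum in \eqref{problem} to stopping times with values in $\T_h$. Here the diffusion is general, and the correction holds together with all its derivatives.

\begin{theorem}\label{thmBermudan}
Let $L$ and $g$ be as in \eqref{operator}--\eqref{payoff}, and let $(x_0,t_0)$ be a regular point. Then there is a neighbourhood of $(x_0,t_0)$ in which, for all small $h$ and $t\in\T_h$,
\[
\{V_h^B(\cdot,t)>g(\cdot,t)\}=\{x_n>F_h(x',t)\}
\]
for a smooth function $F_h(\cdot,t)$. Moreover, for every $m\in\N_0$,
\begin{equation}\label{mainEstimate}
\Big\|F_h(\cdot,t)-F(\cdot,t)-\beta\sqrt h\,\sqrt{aN\cdot N}\,\Big\|_{C^m}\le C_m h,
\end{equation}
where $N=(-\nabla_{x'}F,1)$, the matrix $a$ is evaluated at $(x',F(x',t),t)$, and $C_m$ is independent of $h$ and $t$.
\end{theorem}

In other words, the Bermudan boundary agrees with the level set $\{d=\beta\sqrt h\}$ up to $O(h)$ in every $C^m$ norm. Its normals and curvatures therefore converge, at rate $\sqrt h$. Already for $n=1$ and smooth data, \eqref{mainEstimate} sharpens the error $o(\sqrt h)$ of \cite{Ch65,DW05,LYA07}.

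The main example is the put on a basket of $n$ assets in the Black--Scholes model. In log-prices it reads
\begin{equation}\label{basket}
dX_t=\mu\,dt+\sigma\,dB_t,\qquad g(x,t)=e^{-\lambda t}\Big(K-\sum_{i=1}^n\alpha_ie^{x_i}\Big)_+,
\end{equation}
with $\sigma$ an invertible matrix, $\lambda,K,\alpha_i>0$ and $\mu_i=\lambda-\frac12(\sigma\sigma^T)_{ii}$.

\begin{corollary}\label{corBasket}
For the problem \eqref{basket}, assume that $\partial\Omega$ is a smooth graph as in Definition \ref{regular} near $(x_0,t_0)$, with $0<t_0<T$. Let $\nu$ be the outer unit normal to $\Omega_t$. Then near this point the Bermudan exercise boundary is the image of $\partial\Omega_t$ under
\[
x\longmapsto x-\beta\sqrt h\,\frac{\sigma\sigma^T\nu}{|\sigma^T\nu|},
\]
up to $O(h)$ in every $C^m$ norm. For the tree with steps $\mu h+\sqrt h\,\sigma\xi$, the conclusion of Theorem \ref{thmWalk} holds with the constant $\kappa(\sigma^T\nu/|\sigma^T\nu|)$.
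\end{corollary}

For the smoothness of American exercise boundaries we refer to \cite{CC07} for one asset and to \cite{LS09} for several assets. When $n=1$ and $\sigma>0$, the corollary says that the critical prices satisfy $s_h^*(t)=s^*(t)e^{\beta\sigma\sqrt h}+O(h)$, locally uniformly in $(0,T)$.

\begin{remark}
If the dates are the image of $\T_h$ under a fixed smooth increasing diffeomorphism of $[0,T]$, a change of time reduces the problem to Theorem \ref{thmBermudan}, and $h$ is replaced by the local spacing. For unequal spacing the correction had been used as a heuristic; see \cite[Section 3.3]{Ya06}. On the other hand, our results do not cover singular points of $\partial\Omega$, the maturity $t=T$, or walks with non-zero third moments.
\end{remark}

\subsection{Strategy of the proofs}
The values differ by much more than what is needed to read off the boundary directly. The point is that the error decays as one approaches $\partial\Omega$. For Theorem \ref{thmWalk} we show with barriers that, at the scale $\sqrt h$, the error grows sublinearly in the normal direction. A blow-up argument and a Liouville theorem then identify the discrete solution with an explicit one-dimensional profile.

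For Theorem \ref{thmBermudan} we glue this profile to $V$, in the spirit of the formal expansions of \cite{Ho07}. We prove by induction that the error and all its tangential derivatives are $O\big(h(\sqrt h+d_+)\big)$. Tangential derivatives solve a linear problem for a process killed at the dates only, and a boundary Lipschitz estimate for this problem recovers the derivative lost at each step.

\subsection{Notation}
Throughout, $\eps=\sqrt h$ is small. We write $x=(x',x_n)$ and $s_\pm=\max\{\pm s,0\}$, and $D^j$ stands for the spatial derivatives of order $j$. A spatial multi-index $\alpha$ is \emph{tangential} if $\alpha_n=0$. We set $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0+r^2)$ and omit the centre when it is clear. A superscript $+$ on a ball or cylinder means the part where the $n$-th coordinate is non-negative. The letter $Z$ denotes a standard Gaussian variable or vector. The constants $C,c>0$ never depend on $h$ or on the date.

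\subsection{Organisation of the paper}
Section \ref{secPrelim} collects facts on value functions and constructs the one-dimensional profile. Section \ref{secBasic} contains the barriers and the Liouville theorem, which give Theorem \ref{thmWalk} in Section \ref{secWalk}. Theorem \ref{thmBermudan} is proved in Section \ref{secHigher} and Corollary \ref{corBasket} in Section \ref{secBasket}. An error bound for the values and two lemmas on heat kernels are left to the appendices.

\section{Preliminaries}\label{secPrelim}

\subsection{Value functions}
Recall that $V$ is bounded and continuous, and that $(\partial_t+L)V\le0$ in the sense of distributions, with equality in $\Omega$; see \cite{PS06}. The following bound is well known, see for instance \cite{BP03}.

\begin{lemma}\label{bermudanValue}
We have $0\le V-V_h^B\le Ch$ in $\R^n\times[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{payoff}, mollifications of $g$ satisfy $(\partial_t+L)g\ge-C$ uniformly. Hence $g(X_s,s)+Cs$ is a submartingale, and rounding a stopping time up to the next date costs at most $Ch$.
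\end{proof}

\begin{lemma}\label{quadratic}
Near a regular point, $V-g=q\,d_+^2$ for a smooth function $q>0$ with $q=f$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
The function $u=V-g$ solves $(\partial_t+L)u=f$ in $\Omega$ and vanishes on $\partial\Omega$. By boundary Schauder theory \cite{Li96} it is smooth up to the boundary, so $u=q_0d_+$ with $q_0$ smooth and $q_0\ge0$ on $\partial\Omega$. The singular part of $(\partial_t+L)u$ is a positive multiple of $q_0$ times the surface measure. Since $(\partial_t+L)u\le f$, we get $q_0=0$ on $\partial\Omega$, that is, $q_0=qd$. On $\partial\Omega$ the equation gives $q\,a\nabla d\cdot\nabla d=f$.
\end{proof}

\subsection{Ladder heights and the one-dimensional profile}\label{secLadder}
Let $\omega$ be a real random variable with mean $0$, variance $1$ and finite fourth moment, and let $S_k$ be the associated random walk, with $S_0=0$. For $y\ge0$ put
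\[
\tau_y=\min\{k;\ S_k>y\},\qquad O_y=S_{\tau_y}-y,\qquad H=O_0,\qquad \kappa=\frac{\E H^2}{2\E H}.
\]
Let $H^{(j)}$ be the $j$-th strict record value of the walk. It is a sum of $j$ independent copies of $H$. We use the following classical facts.
\begin{enumerate}[(R1)]
\item The time $\tau_y$ is almost surely finite and $\E H^3<\infty$ \cite{La76}. Hence $\sup_y\E O_y^2<\infty$, by Lorden's inequality \cite{Lo70}.
\item If $\omega=Z$, then $\kappa=\beta$; see \cite{Ch65} and \cite[Chapter X]{Si85}. In this case $H$ has a density and exponential moments, so Stone's renewal theorem \cite{St65} gives
\[
\E H\sum_{j\ge0}\PP(H^{(j)}\le y)=y+\kappa+O(e^{-cy}).
\]
\end{enumerate}

The next function plays the role of $z_+^2$ in discrete time. It is the stationary solution of the model problem of \cite{Ch65,CP76,Ho86}.

\begin{lemma}\label{profile}
Define
\[
U(z)=2\,\E H\sum_{j\ge0}\E\big(z-\kappa-H^{(j)}\big)_+,\qquad W(z)=\E\,U(z-\omega)-1 .
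\]
Then $0\le z_+^2-U(z)\le C$ and $U=W_+$. Moreover $W<0$ in $(-\infty,\kappa)$ and $W>0$ in $(\kappa,\infty)$.

If $\omega=Z$, then also $|U'(z)-2z_+|\le Ce^{-c|z|}$ almost everywhere, $W$ is smooth and $W'>0$.
\end{lemma}

\begin{proof}
The function $U$ is convex and non-decreasing, and it is positive exactly for $z>\kappa$. For every $s$ we have $s^2-\E(s-H)^2=2\,\E H\,(s-\kappa)$. Let $z\ge\kappa$. We apply this identity with $s=z-H^{(j)}$ on the event $\{H^{(j)}\le z-\kappa\}$ and add over $j$. The sum telescopes to
\begin{equation}\label{overshoot}
U(z)=z^2-\E\,(O_{z-\kappa}-\kappa)^2,\qquad z\ge\kappa .
\end{equation}
Together with (R1), this gives the first claim.

It also shows that $z^2-U(z)=\E(z-S_\tau)^2$ for all $z\in\R$, where $\tau$ is the first $k\ge0$ with $z-S_k<\kappa$. For $z\ge\kappa$, conditioning on the first step yields $z^2-U(z)=z^2+1-\E U(z-\omega)$. Thus $W=U$ in $[\kappa,\infty)$. Since $W$ is convex, $W(\kappa)=0$ and $W(-\infty)=-1$, it is negative in $(-\infty,\kappa)$.

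Finally $U'(z)=2\,\E H\sum_j\PP(H^{(j)}\le z-\kappa)$ almost everywhere. The last statements follow from (R2) and from $W'(z)=\E U'(z-Z)$.
\end{proof}

\section{Basic boundary estimates}\label{secBasic}

In this section and the next we are in the setting of Theorem \ref{thmWalk}, and cylinders are centred at $(x_0,t_0)$. Put $u=V-g$, $u_h=V_h-g$ and
\[
Pv(x,t)=\E\,v(x+\eps\xi,t+h),\qquad \cC v=P(v+g)-g,
\]
so that $u_h=(\cC u_h)_+$. If $v$ is bounded in $\R^n\times[0,T]$ and smooth in $Q_{2r}$, then Taylor's formula and \eqref{steps} give
\begin{equation}\label{consistency}
Pv=v+h\big(\partial_t+\tfrac12\Delta\big)v+O(h^2)\qquad\text{in }Q_r .
\end{equation}
We modify $d$ away from $(x_0,t_0)$ so that it is smooth with bounded derivatives everywhere. Near $(x_0,t_0)$ we still have $|\nabla d|=1$. The increment $Y=d(x+\eps\xi,t+h)-d(x,t)$ satisfies
\begin{equation}\label{increment}
|Y|\le C\eps(1+|\xi|),\qquad |Y-\eps\nabla d\cdot\xi|\le Ch(1+|\xi|^2).
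\end{equation}

Let us first measure how far $u$ is from solving the discrete problem.

\begin{lemma}\label{residual}
There are $r,c_0>0$ such that, in $Q_r$ and for small $h$,
\[
\cC u\le-c_0h\quad\text{if }d\le0,\qquad\qquad -\frac{Ch^2}{(\eps+d)^2}\le\cC u-u\le Ch^2\quad\text{if }d>0 .
\]
\end{lemma}

\begin{proof}
By continuity and compactness there is $c>0$ with $\E(e\cdot\xi)_+^2\le1-2c$ for all unit vectors $e$. By Lemma \ref{quadratic} we can take $r$ so small that $\sup q\le(1+c)\inf f$ over $Q_{2r}$. A step from $Q_r$ leaves $Q_{2r}$ with probability $O(h^2)$. If $d\le0$, then \eqref{increment} gives
\[
Pu\le\sup q\cdot\E Y_+^2+Ch^2\le(1-c)h\inf f+C\eps^3 .
\]
As $Pg-g=-hf+O(h^2)$, the first claim follows.

Let now $d>0$. The function $\bar u=u+\one_{Q_{2r}}q\,d_-^2$ is smooth in $Q_{2r}$, and $\bar u+g=V$ near our point. So $\cC\bar u=u+O(h^2)$ by \eqref{consistency}. It remains to observe that
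\[
0\le\cC\bar u-\cC u\le C\,\E(|Y|-d)_+^2\le C\min\{h,\,h^2d^{-2}\}.\qedhere
\]
\end{proof}

Next we construct a barrier. Fix a smooth $\varphi\ge0$ with $\varphi(s)=0$ for $s\le-1$ and $\varphi(s)=(1+s)^{2/3}$ for $s\ge-1/2$. For $A\ge1$ set
\[
\varphi_A(s)=(A\eps)^{2/3}\varphi\Big(\frac{s}{A\eps}\Big),\qquad \phi_A=\varphi_A\circ d .
\]

\begin{lemma}\label{barrier}
There are $r,A_0,C_1>0$ such that for $A\ge A_0$ and $h\le h_0(A)$ we have, in $Q_r$,
\[
P\phi_A-\phi_A\le
\begin{cases}
C_1h\,(A\eps)^{-4/3}&\text{if }d\le0,\\
-\frac1{10}h\,(A\eps+d)^{-4/3}&\text{if }d>0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\ell=A\eps+d_+$. We have $|\varphi_A^{(j)}(d)|\le C\ell^{2/3-j}$ for $j\le2$. For every $s\in\R$, the value $\varphi_A(d+s)$ differs from its second order Taylor polynomial at $d$ by at most $C\ell^{-7/3}|s|^3$. Indeed, for $|s|\le\ell/4$ we bound the third derivative, and for larger $|s|$ we bound each term separately.

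By \eqref{increment}, $\E Y=O(h)$, $\E Y^2=h+O(\eps^3)$ and $\E|Y|^3=O(\eps^3)$. Therefore
\[
P\phi_A-\phi_A=h\Big(\tfrac12\varphi_A''(d)+\ell^{-4/3}\,O\big(\ell+A^{-1}\big)\Big),
\]
with constants independent of $A$. For $d>0$ we have $\frac12\varphi_A''(d)=-\frac19\ell^{-4/3}$, and the claim follows.
\end{proof}

By Proposition \ref{valueWalk}, $|u_h-u|\le C\eps^{4/3}$ near $(x_0,t_0)$. The barrier improves this bound as we approach $\partial\Omega$.

\begin{proposition}\label{growth}
In a neighbourhood of $(x_0,t_0)$, for small $h$ and $t\in\T_h$,
\[
|u_h-u|\le C\eps^{4/3}(\eps+d_+)^{2/3},\qquad\text{and}\qquad u_h=0\ \text{ if }\ d\le-C\eps .
\]
\end{proposition}

\begin{proof}
Take $r$ small, so that the two lemmas and Proposition \ref{valueWalk} apply in $Q_r$ and $d\le1/2$ there. Fix $(x_1,t_1)\in Q_{r/2}$ with $t_1\in\T_h$, and let
\[
p=|x-x_1|^2+t-t_1,\qquad \Phi=\eps^{4/3}(M_1p+M_2\phi_A).
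\]
We claim that, for suitable constants, $\pm(u_h-u)\le\Phi$ in $B_{r/2}(x_1)$ at all dates in $[t_1,t_1+r^2/8]$. The constants may depend on the sign but not on $(x_1,t_1)$. Evaluating at $(x_1,t_1)$ then proves the proposition.

Choose $M_1$ so that the claim holds wherever $p\ge r^2/16$. For the other points we argue by backward induction on the date. A step from such a point leaves $B_{r/2}(x_1)$ with probability $O(h^2)$, and $Pp-p=(n+1)h$. Hence the induction hypothesis gives
\begin{equation}\label{inductive}
\pm(\cC u_h-\cC u)\le\Phi+\eps^{4/3}\big(C_2h+M_2(P\phi_A-\phi_A)\big),
\end{equation}
with $C_2$ independent of $A$ and $M_2$.

For the upper bound take $M_2=10(C_2+1)$, and then $A\ge A_0$ with $C_1M_2A^{-4/3}\le c_0/2$. By \eqref{inductive} and Lemmas \ref{residual} and \ref{barrier}, for small $h$ we get $\cC u_h\le u+\Phi$, both when $d\le0$ and when $d>0$. Since $u+\Phi\ge0$, also $u_h\le u+\Phi$.

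For the lower bound take $A=A_0$. If $d\le0$, then $u-u_h\le0$. If $d>0$, then
\[
u-u_h\le(u-\cC u)+(\cC u-\cC u_h)\le \Phi+\frac{Ch^2}{(\eps+d)^2}+h\eps^{4/3}\Big(C_2-\frac{M_2}{10(A_0\eps+d)^{4/3}}\Big).
\]
As $h(\eps+d)^{-2}\le\eps^{4/3}(\eps+d)^{-4/3}$, the right-hand side is at most $\Phi$ when $M_2$ is large.
\end{proof}

The exponent $2/3$ is less than $1$, which is what the following Liouville theorem needs.

\begin{proposition}\label{liouville}
Let $\nu$ be a unit vector and $M\in\R$. Let $v\colon\R^n\times\N_0\to[0,\infty)$ be a Borel function with
\[
v(x,k)\le\E\,v(x+\xi,k+1),\qquad v(x,k)\le C(M-\nu\cdot x)_+^{2/3}.
\]
Then $v\equiv0$.
\end{proposition}

\begin{proof}
Let $y=M-\nu\cdot x>0$, and use the notation of Section \ref{secLadder} with $\omega=\nu\cdot\xi$. Optional stopping gives $\E[\,y-S_j;\ \tau_y>j\,]\le y+\E O_y$. Along the walk $v$ is a submartingale, and it vanishes at time $\tau_y$. By H\"older's inequality,
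\[
v(x,k)\le C\,\E\big[(y-S_j)^{2/3};\ \tau_y>j\big]\le C(y+\E O_y)^{2/3}\,\PP(\tau_y>j)^{1/3},
\]
which tends to $0$ as $j\to\infty$.
\end{proof}

\section{Continuity correction for random walks}\label{secWalk}

We first identify the blow-ups of $u_h$ at the scale of one step. Let $U$ and $W$ be given by Lemma \ref{profile} for $\omega=\nu\cdot\xi$, where $\nu=-\nabla d(x_0,t_0)$, and let $f_0=f(x_0,t_0)$.

\begin{proposition}\label{blowup}
Let $h_j\to0$ and $(x_j,t_j)\to(x_0,t_0)$, with $t_j\in\T_{h_j}$ and $d(x_j,t_j)/\eps_j\to z_*\in\R$. Then
\[
\frac{\cC u_{h_j}(x_j,t_j)}{f_0h_j}\longrightarrow W(z_*).
\]
\end{proposition}

\begin{proof}
Define
\[
v_j(x,k)=\frac{u_{h_j}(x_j+\eps_jx,\,t_j+kh_j)}{f_0h_j},\qquad z(x)=z_*-\nu\cdot x .
\]
For fixed $k$ and large $j$ we have $0\le v_j(x,k)\le C_k(1+|x|^2)$ in $\R^n$. This follows from Proposition \ref{growth} when $\eps_j|x|$ is small, and from the boundedness of $u_h$ otherwise. For fixed $(x,k)$, \eqref{consistency} and Lemma \ref{profile} give
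\[
v_j(x,k)=\big(\E\,v_j(x+\xi,k+1)-1+o(1)\big)_+,\qquad U(z(x))=\big(\E\,U(z(x+\xi))-1\big)_+ .
\]
By Fatou's lemma, $v(x,k)=\limsup_j|v_j(x,k)-U(z(x))|$ satisfies $v(x,k)\le\E v(x+\xi,k+1)$.

On the other hand, $d(x_j+\eps_jx,t_j+kh_j)/\eps_j\to z(x)$. Lemmas \ref{quadratic} and \ref{profile} and Proposition \ref{growth} then show that $v\le C(1+z_+)^{2/3}$, and that $v=0$ where $z<-C$, with $C$ independent of $k$. So $v\equiv0$ by Proposition \ref{liouville}. By dominated convergence, the quotient in the statement, which equals $\E v_j(\xi,1)-1+o(1)$, tends to $\E U(z_*-\omega)-1=W(z_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmWalk}]
Suppose that the statement fails. Then there are $h_j\to0$ and $(x_j,t_j)\to(x_0,t_0)$, with $t_j\in\T_{h_j}$, such that $z_j=d(x_j,t_j)/\eps_j$ satisfies one of the following for all $j$:
\begin{enumerate}[(i)]
\item $z_j\ge\kappa(\nu)+\delta$ and $\cC u_{h_j}(x_j,t_j)\le0$;
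\item $z_j\le\kappa(\nu)-\delta$ and $\cC u_{h_j}(x_j,t_j)>0$.
\end{enumerate}
Proposition \ref{growth} gives $z_j^2\le C(1+z_j)^{2/3}$ in case (i), and $z_j\ge-C$ in case (ii). So $z_j\to z_*$ along a subsequence. By Lemma \ref{profile}, $W(z_*)>0$ in case (i) and $W(z_*)<0$ in case (ii). Both contradict Proposition \ref{blowup}.
\end{proof}

\section{Higher order continuity correction for diffusions}\label{secHigher}

Theorem \ref{thmBermudan} will follow from a local result, in which time is reversed and $\partial\Omega$ is flat. In this section cylinders are centred at the origin, and
\begin{equation}\label{flatOperator}
\mathcal L=\frac12\sum_{i,j=1}^n a_{ij}(y,t)\partial_{ij}+\sum_{i=1}^n b_i(y,t)\partial_i+b_0(y,t),\qquad a_{nn}\equiv1,
\end{equation}
is uniformly elliptic, with coefficients bounded in $\R^{n+1}$ together with all their derivatives. The dates are $t_k=t_*+kh$, $k\in\mathbb Z$, and we call the sets $\{t_k<t\le t_{k+1}\}$ \emph{strips}. We consider a fixed function $u$ and a function $w$ depending on $h$, which satisfy in $Q_{r_0}$:
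\begin{enumerate}[(H1)]
\item $u=q\,(y_n)_+^2$ with $q$ smooth, $q=1$ on $\{y_n=0\}$, and $(\partial_t-\mathcal L)u=-1$ for $y_n>0$;
\item $w$ is smooth and $(\partial_t-\mathcal L)w=-1$ in each strip, and $w(\cdot,t_k+)=w(\cdot,t_k)_+$;
\item $-Ch\le w-u\le0$.
\end{enumerate}
Here $w(\cdot,t_k+)$ is the locally uniform limit as $t\downarrow t_k$. We are free to decrease $r_0$, independently of $h$. For $t_k<t\le t_{k+1}$ we write
\[
z=\frac{y_n}{\eps},\qquad s=\frac{t-t_k}{h},\qquad \rho=\eps+(y_n)_+,\qquad \cG=\{s\ge\tfrac14\}\cup\{z\ge2\}.
\]
The set $\cG$ stays away from the corners created by the positive part. From now on $U$ and $W$ correspond to $\omega=Z$. Note that $0<\beta<1$.

We begin with an approximate solution.

\begin{lemma}\label{approx}
If $r_0$ is small, there is a function $w^0$, smooth in each strip of $Q_{r_0}$, such that:
\begin{enumerate}[(a)]
\item $|w^0-u|\le Ch$ and $w^0(\cdot,t_k+)=w^0(\cdot,t_k)_+$;
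\item $w^0(y,t_k)=hW(z)$ for $z\le1$, and $w^0(y,t_k)\ge c\rho^2$ for $z\ge1$;
\item $R=-1-(\partial_t-\mathcal L)w^0$ satisfies $|\partial^\alpha R|\le C(h+\eps e^{-c|z|})$ for every tangential $\alpha$;
\item $R$ is smooth in $\cG$, also across the dates when $z\ge2$, and $|D^j\partial_t^iR|\le Ch\rho^{-1-j-2i}$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cU(z,s)=\E U(z+\sqrt s\,Z)-s$. Then $(\partial_s-\frac12\partial_{zz})\cU=-1$, $\cU(\cdot,0)=W_+$ and $\cU(\cdot,1)=W$. By Lemma \ref{profile}, $\Phi=\cU-z_+^2$ is bounded and $|\partial_z\Phi|\le Ce^{-c|z|}$. For $z>\beta$, the periodic extension of $\Phi$ in $s$ is continuous and solves the heat equation. So it is smooth there, and by interior estimates all its derivatives of order at least one are $O(e^{-cz})$ for $z\ge1$.

Let $p=u-(y_n)_+^2$. By (H1), $p$ is $(y_n)_+^3$ times a smooth function, and
\[
(\partial_t-\mathcal L)p=2b_n(y_n)_++b_0(y_n)_+^2 .
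\]
Take a smooth $\chi\colon\R\to[0,1]$ with $\chi=0$ for $z\le1$ and $\chi=1$ for $z\ge2$, and set
\[
w^0=h\,\cU(z,s)+\chi(z)\,p .
\]
For $z\ge1$ we have $hW(z)\ge cy_n^2$ and $|p|\le Cr_0y_n^2$. This gives (b), and then (a). A direct computation gives
\begin{align*}
R&=\eps b_n\partial_z\Phi+hb_0\Phi+(\partial_t-\mathcal L)\big((1-\chi)p\big)\\
&=\eps b_n\partial_z\cU+hb_0\,\cU-(\partial_t-\mathcal L)(\chi p).
\end{align*}
In the first line, the last term is supported in $\{0\le z\le2\}$, and it is $O(\eps)$ with all its tangential derivatives. This proves (c), and also (d) for $z\ge2$. For $z\le2$ and $s\ge1/4$, the second line gives $|D^j\partial_t^iR|\le C\eps^{1-j-2i}$.
\end{proof}

Let $P_{t',t}$ be the solution operator of $\partial_t-\mathcal L$ from time $t'$ to time $t$, and let $P_k=P_{t_k,t_{k+1}}$. The properties of these operators that we need are in Appendix \ref{appKernel}. The next lemma is the boundary estimate for the process killed at the dates.

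\begin{lemma}\label{linear}
Let $r_0$ be small and $r_1<r_2<r_3\le r_0$. Assume that $|v_k(y)|\le1$ for $(y,t_k)\in Q_{r_3}^+$, and that
\[
|v_{k+1}(y)|\le P_k\big(\one_{B_{r_3}^+}|v_k|\big)(y)+h\Psi(y)\qquad\text{for }(y,t_{k+1})\in Q_{r_2}^+ .
\]
Then the following holds for small $h$ and $(y,t_k)\in Q_{r_1}^+$.
\begin{enumerate}[(i)]
\item If $\Psi=\rho^{-3/2}$, then $|v_k|\le C\rho^{1/2}$.
\item If $\Psi=\rho^{-1/2}+\eps^{1/2}\rho^{-3/2}$, then $|v_k|\le C\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=(y_n+A\eps)_+$, $\phi_1=\ell^{1/2}$ and $\phi_2=\ell/(1+\ell^{1/2})$. Where $\ell$ is positive and small, $\mathcal L\phi_1\le-\frac1{10}\ell^{-3/2}$ and $\mathcal L\phi_2\le-\frac14\ell^{-1/2}$. By Lemma \ref{taylor}, in $B_{r_0}^+$ we have
\[
P_k\phi_1-\phi_1\le-\tfrac1{10}h\ell^{-3/2}+C\eps^3\ell^{-5/2},\qquad P_k\phi_2-\phi_2\le-\tfrac14h\ell^{-1/2}+C\eps^3\ell^{-2}.
\]
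Fix $A\ge1$ so large that the first right-hand side is at most $-\frac1{20}h\ell^{-3/2}$. Then $\ell$ is comparable to $\rho$ in $B_{r_0}^+$, and $\eps^3\ell^{-2}\le h\eps^{1/2}\ell^{-3/2}$. Take $\phi=\phi_1$ in case (i), and $\phi=\phi_2+C'\eps^{1/2}\phi_1$ with $C'$ large in case (ii). In both cases $\phi\ge0$ in $\R^n$ and $P_k\phi\le\phi-ch\Psi$ in $B_{r_0}^+$, and there $\phi$ obeys the bound claimed for $v_k$.

Fix $(\bar y,t_j)\in Q_{r_1}^+$ and put $p_k=|y-\bar y|^2+t_j-t_k$ for $k\le j$. By Lemma \ref{taylor}, $P_kp_k\le p_{k+1}+Ch$ in $B_{r_0}$. We claim that
\[
|v_k|\le M_1p_k+M_2\phi\qquad\text{in }Q_{r_3}^+,\ k\le j .
\]
Choose $M_1$ so that $M_1p_k\ge1$ outside $Q_{r_2}$. Inside $Q_{r_2}^+$ the claim follows by induction on $k$ as soon as $cM_2\ge1+CM_1$, because $\Psi\ge1$. It remains to evaluate at $(\bar y,t_j)$.
\end{proof}

We can now expand $w$ around $w^0$. This is the main step in the proof of Theorem \ref{thmBermudan}.

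\begin{proposition}\label{expansion}
Assume (H1)--(H3), with $r_0$ small, and let $\psi=w-w^0$ and $r<r_0$. Then for every tangential $\alpha$ and every $j\ge0$,
\begin{equation}\label{allDerivatives}
|D^j\partial^\alpha\psi(y,t_k)|\le Ch\rho^{1-j},\qquad (y,t_k)\in Q_r^+ .
\end{equation}
Moreover, for small $h$ there are smooth functions $\vartheta_k(y')$ such that, in $Q_r$ and for every $m$,
\begin{equation}\label{graph}
\{w(\cdot,t_k)>0\}=\{y_n>\eps\vartheta_k(y')\},\qquad \|\vartheta_k-\beta\|_{C^m}\le C_m\eps .
\end{equation}
\end{proposition}

\begin{proof}
All estimates below are meant in $Q_r$ for every $r<r_0$, with constants depending on $r$ and on the orders of the derivatives. We may take $h$ as small as we like, since for $h$ bounded below \eqref{allDerivatives} follows from interior estimates within one strip.

We start with two observations. By (H2), (H3) and Lemma \ref{approx},
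\begin{equation}\label{start}
|\psi|\le Ch,\qquad (\partial_t-\mathcal L)\psi=R\ \text{ in each strip},\qquad |\psi(\cdot,t_k+)|\le\one_{\{y_n\ge0\}}|\psi(\cdot,t_k)| .
\end{equation}
Secondly, if \eqref{allDerivatives} holds for $|\alpha|\le m$, then \eqref{graph} holds for that $m$. Indeed, $w(\cdot,t_k)\le0$ for $z\le0$ by (H3), and $w(\cdot,t_k)\ge c\rho^2-Ch\rho>0$ for $z\ge1$. For $0\le z\le1$ we have $w(\cdot,t_k)/h=W(z)+\psi/h$, and $\partial_z^j\partial^\alpha(\psi/h)=O(\eps)$ for all $j$ and $|\alpha|\le m$. Since $W(\beta)=0$ and $W'>0$, the implicit function theorem applies.

We prove \eqref{allDerivatives} by induction on $|\alpha|$. Fix $m\ge0$ and assume it for $|\alpha|\le m-1$. All multi-indices in the rest of the proof are tangential.

\smallskip
\emph{Step 1: a formula for one strip.} Put $\psi_{0,k}=\psi(\cdot,t_k+)$, and
\[
\psi_{\alpha,k}=\one_{\{z>\vartheta_k\}}\,\partial^\alpha\psi(\cdot,t_k)\qquad\text{for }1\le|\alpha|\le m .
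\]
Let $\eta\in C_c^\infty(B_{r_0})$, with $0\le\eta\le1$ and $\eta=1$ near $\overline B_r$. We claim that for $|\alpha|\le m$ and $(y,t)\in\cG\cap Q_r$ with $t_k<t\le t_{k+1}$,
\begin{equation}\label{master}
\partial^\alpha\psi(y,t)=\sum_{\gamma\le\alpha}\binom\alpha\gamma P^\gamma_{t_k,t}(\eta\,\psi_{\alpha-\gamma,k})(y)+O\big(h^2+h^2\eps\rho^{-2}\big),
\end{equation}
where the operators $P^\gamma$ are defined in \eqref{Pgamma}.

The function $(\partial_t-\mathcal L)(\eta\psi)-\eta R$ is a bounded function plus the divergence of a bounded field, both supported at a fixed distance from $B_r$. By Duhamel's formula and Lemma \ref{kernel}, in $B_r$ we have
\[
\psi(\cdot,t)=P_{t_k,t}(\eta\,\psi_{0,k})+\int_{t_k}^tP_{t',t}\big(\eta R(\cdot,t')\big)\,dt'
\]
up to an error which is $O(h^2)$ with all its spatial derivatives. We apply $\partial^\alpha$ using \eqref{leibniz}. By Lemma \ref{approx}(c), the integral contributes at most $Ch\big(h+\eps(1+|z|)^{-2}\big)$, which is admissible. In the first term, the contributions in which $\eta$ is differentiated are $O(h^2)$, again by Lemma \ref{kernel}. This proves \eqref{master} for $\alpha=0$.

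For $\alpha\ne0$ we have to compute the distribution $\partial^\alpha\psi_{0,k}$. Let $i<n$. By Lemma \ref{approx}(b), $\partial_iw^0(\cdot,t_k)$ vanishes for $z\le1$, while $\vartheta_k<1$. Hence
\[
\partial_i\psi_{0,k}=\one_{\{z>\vartheta_k\}}\partial_iw-\one_{\{z>\beta\}}\partial_iw^0=\one_{\{z>\vartheta_k\}}\partial_i\psi\qquad\text{at }t=t_k .
\]
We apply the remaining derivatives with the Leibniz rule. In every term where the indicator is differentiated, $\vartheta_k$ and $\psi$ carry at most $m-1$ tangential derivatives each. The induction hypothesis bounds these derivatives of $\vartheta_k$ by $C$. It bounds those of $\psi$, with any number of further derivatives in $z$, by $C\eps^3$ for $0\le z\le1$. Therefore
\[
\partial^\alpha\psi_{0,k}=\psi_{\alpha,k}+\sum_{0\le j\le m-2}c_j(y')\,\delta^{(j)}\big(z-\vartheta_k(y')\big),\qquad |c_j|\le C\eps^3,
\]
where $\delta$ is the Dirac mass. Let $\ell=\sqrt{t-t_k}\le\eps$. Since $0<\vartheta_k<1$, Lemma \ref{kernel} gives
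\[
\big|P^\gamma_{t_k,t}\big(\eta\,c_j\,\delta^{(j)}(z-\vartheta_k)\big)(y)\big|\le C\eps^3\Big(\frac\eps\ell\Big)^{j+1}\Big(1+\frac{(y_n-\eps)_+}{\ell}\Big)^{-j-2}.
\]
In $\cG$ we have $\ell\ge\eps/2$ or $y_n-\eps\ge\rho/3$. In both cases the right-hand side is at most $C\eps^3(\eps/\rho)^2=Ch^2\eps\rho^{-2}$. This proves \eqref{master}.

\smallskip
\emph{Step 2: from growth to derivatives.} Let $\theta\in\{\frac12,1\}$. We claim that
\begin{equation}\label{upgrade}
\max_{|\alpha|\le m}|\partial^\alpha\psi(y,t_k)|\le Ch\rho^\theta\quad\Longrightarrow\quad\max_{|\alpha|\le m}|D^j\partial^\alpha\psi(y,t_k)|\le C_jh\rho^{\theta-j},
\end{equation}
where both sides are meant for $y_n\ge0$ and all dates.

Assume the left-hand side. Since $\rho(y+\ell\xi)\le\rho(y)(1+|\xi|)$ for $\ell\le\eps$, formula \eqref{master} gives $|\partial^\alpha\psi|\le Ch\rho^\theta$ in $\cG$. Moreover $w(\cdot,t_k)\ge c\rho^2-Ch\rho^\theta>0$ for $z\ge1$, so $\psi$ does not jump there. Consider the backward parabolic cylinder with top centre $(y,t_k)$ and radius $\rho(y)/8$, or a smaller fixed multiple of $\rho(y)$ if this is needed to stay inside the domain. If $y_n\le3\eps$, it lies in the part $\{s\ge3/4\}$ of one strip. If $y_n\ge3\eps$, it lies in $\{z>2\}$. In both cases it is contained in $\cG$, and in it
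\[
(\partial_t-\mathcal L)\partial^\alpha\psi=\partial^\alpha R+\sum_{0\ne\gamma\le\alpha}\binom\alpha\gamma\mathcal L^\gamma\partial^{\alpha-\gamma}\psi .
\]
Here $\mathcal L^\gamma$ is obtained by applying $\partial^\gamma$ to the coefficients of $\mathcal L$. We rescale the cylinder to unit size and apply interior Schauder estimates successively for $|\alpha|=0,\dots,m$. With Lemma \ref{approx}(d), this gives \eqref{upgrade}.

\smallskip
\emph{Step 3: the commutators.} Let $|\alpha|=m$, $t=t_{k+1}$ and $y_n\ge0$. We estimate the terms with $\gamma\ne0$ in \eqref{master}, which are present only if $m\ge1$. The function $v=\eta\,\psi_{\alpha-\gamma,k}$ satisfies $|v|\le Ch\rho$ by the induction hypothesis. If $y_n\le2\eps$, then
\[
|P^\gamma_{t_k,t}v(y)|\le Ch\eps\le Ch^2\eps\rho^{-2}.
\]
If $y_n\ge2\eps$, then $v=\eta\,\partial^{\alpha-\gamma}\psi(\cdot,t_k)$ in $B_{y_n/4}(y)$, and $|D^jv|\le Ch\,y_n^{1-j}$ there. Lemma \ref{taylor} gives
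\[
|P^\gamma_{t_k,t}v(y)|\le h|\mathcal L^\gamma v(y)|+Ch^2\eps\rho^{-2}.
\]
Since $a_{nn}\equiv1$, the operator $\mathcal L^\gamma$ does not contain $\partial_{nn}$. Hence $|\mathcal L^\gamma v|\le C(h+\Lambda_k)$, where
\[
\Lambda_k=\max_{|\alpha|=m}|D\partial^\alpha\psi(\cdot,t_k)|\ \text{ if }m\ge1,\qquad \Lambda_k=0\ \text{ if }m=0 .
\]
Altogether, for $|\alpha|=m$ and $y_n\ge0$,
\begin{equation}\label{recursion}
|\partial^\alpha\psi(\cdot,t_{k+1})|\le P_k\big(\eta\one_{\{y_n\ge0\}}|\partial^\alpha\psi(\cdot,t_k)|\big)+Ch^2\big(1+\eps\rho^{-2}+h^{-1}\Lambda_k\big).
\end{equation}

\smallskip
\emph{Step 4: conclusion.} The functions $v_k=h^{-1}\partial^\alpha\psi(\cdot,t_k)$, $|\alpha|=m$, are bounded for $y_n\ge0$. This follows from \eqref{start} if $m=0$, and from the induction hypothesis with $j=1$ otherwise. We apply Lemma \ref{linear} to them twice.

If $m\ge1$, the induction hypothesis with $j=2$ gives $\Lambda_k\le Ch\rho^{-1}$. So the last bracket in \eqref{recursion} is at most $C\rho^{-3/2}$, and Lemma \ref{linear}(i) gives $|v_k|\le C\rho^{1/2}$. By \eqref{upgrade},
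\[
\Lambda_k\le Ch\rho^{-1/2},
\]
which is also true for $m=0$. Now the bracket is at most $C(\rho^{-1/2}+\eps^{1/2}\rho^{-3/2})$, and Lemma \ref{linear}(ii) gives $|v_k|\le C\rho$. Finally \eqref{upgrade} with $\theta=1$ is \eqref{allDerivatives} for $|\alpha|\le m$.
\end{proof}

It remains to undo the flattening.

\begin{proof}[Proof of Theorem \ref{thmBermudan}]
For $t<T$ let $\widetilde V_h(x,t)=\E_{x,t}V_h^B(X_{t'},t')$, where $t'$ is the first date strictly after $t$. This function solves $(\partial_t+L)\widetilde V_h=0$ between dates and is right-continuous in $t$. We have $V_h^B=\widetilde V_h$ off $\T_h$ and $V_h^B=\max\{g,\widetilde V_h\}$ on $\T_h$. By Lemma \ref{bermudanValue} and right-continuity, $0\le V-\widetilde V_h\le Ch$.

Near $(x_0,t_0)$ set
\[
u=\frac{V-g}{f},\qquad w=\frac{\widetilde V_h-g}{f},
\]
and use $y=(x'-x_0',d(x,t))$ and $t_0-t$ as new variables. The operator $v\mapsto -f^{-1}(\partial_t+L)(fv)$ becomes $\partial_t-\mathcal L$, and the coefficient $a_{nn}$ of $\mathcal L$ is $a\nabla d\cdot\nabla d=1$. Interpolating with $\frac12\Delta$ away from the origin, we obtain an operator as in \eqref{flatOperator}. Then (H2) and (H3) hold by the previous paragraph, and (H1) holds by Lemma \ref{quadratic}.

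Write the inverse change of variables as $x_n=\Xi(x',y_n,t)$. The function $\Xi$ is smooth and $\Xi(x',0,t)=F(x',t)$. On $\partial\Omega$ we have $\nabla d=\partial_nd\,N$, so $\partial_{y_n}\Xi=1/\partial_nd=\sqrt{aN\cdot N}$ there. By Proposition \ref{expansion}, at each date the continuation region lies above the graph of
\[
F_h=\Xi(x',\eps\vartheta_k,t)=\Xi(x',\beta\eps,t)+O(h)=F+\beta\eps\sqrt{aN\cdot N}+O(h),
\]
and the errors are $O(h)$ in every $C^m$ norm.
\end{proof}

\begin{remark}
The proof uses \eqref{payoff} and the finite horizon only through the bound $V-V_h^B\le Ch$ near $(x_0,t_0)$. It therefore applies also to unbounded payoffs and perpetual problems whenever this bound holds.

The rate in \eqref{graph} cannot be improved under (H1)--(H3). Take $n=1$, $\mathcal L=\frac12\partial_{yy}$, $u=y_+^2$, $t_k=-1+kh$ and $w(\cdot,t_0+)=u$. Then $w^0=h\,\cU$, and $w^0\le w\le u$ by comparison. Gaussian overshoots satisfy $\PP(O_y\le\beta/2)\ge\PP(Z\le\beta/2\,|\,Z>0)$, so \eqref{overshoot} gives $\psi(\cdot,t_0+)\ge ch$ for $z>\beta$. Since $\psi(\cdot,t_k+)\ge\one_{\{z>\beta\}}\psi(\cdot,t_k)$, we get
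\[
w(\beta\eps,t_k)=\psi(\beta\eps,t_k)\ge ch\,\PP(S_1,\dots,S_k>0)\ge ch\,k^{-1/2}.
\]
For $t_k$ near $0$ this is at least $ch\eps$, while $|\partial_zw(\cdot,t_k)|\le Ch$ for $0\le z\le1$. Hence $\vartheta_k\le\beta-c\eps$.
\end{remark}

\section{Exercise boundaries of basket options}\label{secBasket}

\begin{proof}[Proof of Corollary \ref{corBasket}]
The gradient and the Hessian of $K-\sum_i\alpha_ie^{x_i}$ are bounded on the open set $\{\sum_i\alpha_ie^{x_i}<2K\}$, which contains the support of $g(\cdot,t)$. So $g$ satisfies \eqref{payoff}. Since $V>0$ for $t<T$, we have $g(x_0,t_0)>0$. Hence $g$ is smooth near $(x_0,t_0)$, with $f=\lambda Ke^{-\lambda t}>0$, and the point is regular.

The distance $d$ is the one of the norm $|\sigma^{-1}\cdot|$, for which the outer unit normal to $\Omega_t$ is $\sigma\sigma^T\nu/|\sigma^T\nu|$. So the map in the statement sends $\partial\Omega_t$ to $\{d=\beta\sqrt h\}$, and the first claim is Theorem \ref{thmBermudan}. For the tree we apply Theorem \ref{thmWalk} to the payoff $g(\sigma x+\mu t,t)$. In these variables $d$ is the Euclidean distance and the outer unit normal is $\sigma^T\nu/|\sigma^T\nu|$.
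\end{proof}

\appendix

\section{Convergence of the value functions}\label{appValue}

Here we prove the bound used in Proposition \ref{growth}. For error bounds of this kind in dimension one, see \cite{La02}. We make no attempt to optimise the exponent. The proof combines Lindeberg's replacement method with the fact that a value function is the least supersolution above the payoff.

\begin{proposition}\label{valueWalk}
In the setting of Theorem \ref{thmWalk}, we have $|V_h-V|\le Ch^{2/3}$ at all dates in a neighbourhood of $(x_0,t_0)$.
\end{proposition}

\begin{proof}
For functions of $x$ alone put $Pv(x)=\E v(x+\eps\xi)$, $Gv(x)=\E v(x+\eps Z)$ and $\Theta=P-G$. These operators commute, and all norms below refer to the supremum norm. Let $g_j$, $v_j$, $\bar v_j$ and $V_j$ be the functions $g$, $V_h$, $V_h^B$ and $V$ at time $T-jh$. Then
\[
v_{j+1}=\max\{g_{j+1},Pv_j\},\qquad \bar v_{j+1}=\max\{g_{j+1},G\bar v_j\}.
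\]
By induction, $D^2v_j\ge-C_0I$. By \eqref{payoff}, $Pv_j\ge Pg_j\ge g_{j+1}-Ch$. So $e_{j+1}=v_{j+1}-Pv_j$ takes values in $[0,Ch]$, and
\[
v_j=P^jg_0+\sum_{i=1}^jP^{j-i}e_i .
\]
The same statements hold for $\bar v_j$, with $G$ in place of $P$.

By \eqref{steps}, $\|\Theta v\|\le Ch^2\|D^4v\|$. Hence, for $i\ge2$,
\[
\|\Theta G^i\|\le Ci^{-2},\qquad \|\Theta^2G^i\|\le Ci^{-4},\qquad \|\Theta G^ig_0\|\le C\eps\,i^{-3/2}.
\]
Let $k=\lceil h^{-1/3}\rceil$. The identities
\[
P^j-G^j=\Theta\sum_{i=0}^{j-1}P^{j-1-i}G^i=j\,\Theta G^{j-1}+\Theta^2\sum_{i=0}^{j-2}(i+1)P^{j-2-i}G^i
\]
give
\[
\|(P^j-G^j)G^kg_0\|\le C\eps k^{-1/2},\qquad \|(P^j-G^j)G^k\|\le \frac{C}{j+k}+\frac C{k^2}.
\]
Define $\tilde v_j=G^k\big(G^jg_0+\sum_{i=1}^jG^{j-i}e_i\big)$. Since $j\le T/h$, we obtain
\[
\|\tilde v_j-G^kv_j\|\le C\big(\eps k^{-1/2}+h|\log h|+k^{-2}\big)\le Ch^{2/3}.
\]
By semiconvexity, $G^kv_j\ge v_j-Ckh\ge g_j-Ch^{2/3}$. Also $\tilde v_{j+1}\ge G\tilde v_j$. Therefore $\bar v_j\le\tilde v_j+Ch^{2/3}$ by induction, and so $\bar v_j\le G^kv_j+Ch^{2/3}$. Exchanging the roles of the two walks, with the same smoothing operator $G^k$, we also get $v_j\le G^k\bar v_j+Ch^{2/3}$.

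By Lemma \ref{bermudanValue} we may replace $\bar v_j$ by $V_j$ in these two inequalities. Near the regular point $V$ is $C^{1,1}$ in $x$, by Lemma \ref{quadratic}, so $|G^kV_j-V_j|\le Ch^{2/3}$ there. Thus, for a suitable $C'$, the bounded function $\phi=V_j-v_j+C'h^{2/3}$ satisfies
\[
\phi\ge0,\qquad G^k\phi\le Ch^{2/3},\qquad D^2\phi\le CI
\]
in a fixed neighbourhood. The first two properties imply that the mean of $\phi$ over $B_{\sqrt{kh}}(x)$ is at most $Ch^{2/3}$. The first and the third give $\phi(x+y)\ge\frac12\phi(x)-C|y|^2$. Hence $0\le\phi(x)\le Ch^{2/3}$ in a smaller neighbourhood.
\end{proof}

\section{Technical lemmas on heat kernels}\label{appKernel}

Let $\mathcal L$ be as in \eqref{flatOperator}. The first lemma is a standard form of the small time estimates for the fundamental solution.

\begin{lemma}\label{kernel}
For $\ell=\sqrt{t-t'}\in(0,1]$ we have
\[
P_{t',t}v(y)=\int_{\R^n}v(y+\ell\xi)\,\Gamma_{t',t}(y,\xi)\,d\xi,
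\]
where $\Gamma_{t',t}\ge0$ and $|\partial_y^\gamma\partial_\xi^{\gamma'}\Gamma_{t',t}|\le C(1+|\xi|)^{-k}$ for all $\gamma,\gamma',k$, uniformly in $t',t,y$.
\end{lemma}

\begin{proof}
The change of variables $(x,s)\mapsto(y+\ell x,t'+\ell^2s)$ gives a uniformly parabolic equation for $0\le s\le1$. Its coefficients are bounded with all their derivatives in $x$, $s$ and the parameter $y$. The function $\Gamma_{t',t}(y,\cdot)$ is the kernel at $x=0$ of its propagator from $s=0$ to $s=1$, and it is non-negative by the maximum principle.

By energy estimates, the propagators are uniformly bounded on the spaces $(1+|x|^2)^{k/2}H^m$, for all $k,m\in\mathbb Z$. Over time intervals of length bounded below, they gain any number of derivatives. By Duhamel's formula, $\partial_y^\gamma$ of the propagator from $0$ to $1$ is a finite sum of integrals over $0<s_1<\dots<s_j<1$, with $j\le|\gamma|$. Each integrand is a product of $j+1$ propagators and $j$ second order operators with smooth bounded coefficients. One of the time intervals has length at least $1/(j+1)$. So the product maps $(1+|x|^2)^{k/2}H^{-m}$ boundedly to $(1+|x|^2)^{k/2}H^{m}$ for all $k,m\in\N$. The Sobolev embedding turns this into the stated bounds.
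\end{proof}

We define
\begin{equation}\label{Pgamma}
P^\gamma_{t',t}v(y)=\int_{\R^n}v(y+\ell\xi)\,\partial_y^\gamma\Gamma_{t',t}(y,\xi)\,d\xi .
\end{equation}
This makes sense for functions of polynomial growth and for compactly supported distributions, and
\begin{equation}\label{leibniz}
\partial^\alpha P_{t',t}v=\sum_{\gamma\le\alpha}\binom\alpha\gamma P^\gamma_{t',t}\,\partial^{\alpha-\gamma}v .
\end{equation}

\begin{lemma}\label{taylor}
Let $y\in\R^n$ and $\eps\le\ell\le1$. Assume that $|v(x)|\le M(1+|x-y|/\ell)^3$ in $\R^n$, and that $|D^jv|\le M\ell^{-j}$ in $B_{\ell/4}(y)$ for $j\le3$. Then, for every $\gamma$,
\[
\big|P^\gamma_{t,t+h}v(y)-\one_{\{\gamma=0\}}v(y)-h\,\mathcal L^\gamma v(y)\big|\le CM(\eps/\ell)^3,
\]
where $\mathcal L^\gamma$ is obtained by applying $\partial^\gamma$ to the coefficients of $\mathcal L$ at time $t$.
\end{lemma}

\begin{proof}
In all of $\R^n$, the function $v$ differs from its second order Taylor polynomial at $y$ by at most $CM|x-y|^3/\ell^3$. By Lemma \ref{kernel} this remainder contributes at most $CM(\eps/\ell)^3$. So it suffices to treat $\pi_y(x)=(x-y)^\alpha$ with $|\alpha|\le2$.

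Write $\mathcal L_s$ for the operator at time $s$. Applying Duhamel's formula twice,
\begin{align*}
P_{t,t+h}\pi_y-\pi_y-h\mathcal L_t\pi_y={}&\int_t^{t+h}P_{s,t+h}(\mathcal L_s-\mathcal L_t)\pi_y\,ds\\
&+\int_t^{t+h}\!\!\int_s^{t+h}P_{s',t+h}\,\mathcal L_{s'}\mathcal L_t\pi_y\,ds'\,ds .
\end{align*}
Evaluate at $x=y$. By Lemma \ref{kernel}, the right-hand side becomes a function of $y$ which is $O(h^2)$ with all its derivatives. Moreover $\partial_y^\gamma\big[(P_{t,t+h}\pi_y)(y)\big]=P^\gamma_{t,t+h}\pi_y(y)$ and $\partial_y^\gamma\big[(\mathcal L_t\pi_y)(y)\big]=\mathcal L^\gamma\pi_y(y)$. Hence the Taylor polynomial contributes an error of at most $CMh^2\ell^{-2}\le CM(\eps/\ell)^3$.
\end{proof}

\end{document}
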